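\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof for clique-free pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Bishnoi, Ihringer and Pepe provides, for every $k \geq 3$, optimally pseudorandom $K_k$-free graphs on $n$ vertices with edge density $\Theta(n^{-1/(k-1)})$.
We prove it using only elementary linear algebra in characteristic two: a $k$-clique would be an orthogonal matrix in which every row sums to $1$ but the first column does not.
\end{abstract}

\section{Introduction}

A regular graph with small non-trivial eigenvalues distributes its edges much as a random graph does, and so it cannot be very dense without containing large cliques.
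The survey of Krivelevich and Sudakov \cite{KS} explains this principle and many of its uses.

An \textit{$(n,d,\lambda)$-graph} is a $d$-regular graph of order $n$ whose adjacency eigenvalues, apart from one copy of $d$, all lie in $[-\lambda,\lambda]$.
A family of such graphs is \textit{optimally pseudorandom} if $\lambda = O(\sqrt{d})$.
Throughout, $k \geq 3$ is fixed unless we say otherwise.

If an optimally pseudorandom graph is $K_k$-free, then its \textit{edge density} $d/n$ is $O(n^{-1/(2k-3)})$, see \cite{KS}.
This is attained for $k=3$ by Alon \cite{Alon}, and for $k=4$ by a recent construction of Han, Ihringer and Van Maldeghem \cite{HIV}.
For general $k$, Alon and Krivelevich \cite{AK} reached density $\Theta(n^{-1/(k-2)})$, and Bishnoi, Ihringer and Pepe \cite{BIP} raised this to $\Theta(n^{-1/(k-1)})$.
Their proof works over fields of odd order.
It relies on the transitivity of an orthogonal group, on counting the points where a quadratic form is a square, and on an induction over neighbourhoods.
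Liu, Mubayi and Munh\'a Correia \cite{LMM} obtained the same graphs by another route, with a different proof of clique-freeness.
Mattheus and Pavese \cite{MP} found an analogue over fields of even order, again using a transitive group and an induction, with separate changes of coordinates for odd and even $k$.

We show that in characteristic two all of these tools can be dropped.
The degree is the number of solutions of a linear system, and cliques are excluded by adding up one column of a matrix.
Theorems \ref{thm:free} and \ref{thm:spec} give the whole result, with the same asymptotics for $n$ and $d$ and the same $\lambda$ as in \cite{BIP}.
As a supplement, Theorem \ref{thm:odd} gives a direct proof for the original graphs of \cite{BIP}, so that every prime power is covered.

\section{Construction}

Let $q$ be a power of $2$.
Write $x \cdot y = \sum_{i=1}^k x_iy_i$ for $x,y \in \FF_q^k$, and let $\one$ be the all-one vector.
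Fix an additive subgroup $H$ of $\FF_q$ of index $2$ with $1 \notin H$; for instance, extend $1$ to a basis of $\FF_q$ over $\FF_2$ and take the span of the other basis elements.
Put
\[
 X = \{ x \in \FF_q^k : x_1 + \dots + x_k = 1,\ x_1 \in H \}.
\]
Call $x \in X$ \textit{flat} if $x_2 = \dots = x_k$.
The vertices of the graph $\Gamma(k,q)$ are the vectors of $X$ that are not flat, and $x$ is adjacent to $y$ if $x \cdot y = 0$.
There are no loops, because in characteristic two
\begin{equation}\label{eq:unit}
 x \cdot x = (x_1 + \dots + x_k)^2 = 1 \qquad \text{for all } x \in X.
\end{equation}

\begin{remark}
Orthogonality graphs of this kind were used by Alon and Krivelevich \cite{AK}.
The idea of keeping half of the vertices to lower the clique number is from \cite{BIP}, and selecting that half by an additive condition is due to Mattheus and Pavese \cite{MP}.
Indeed, $\Gamma(k,q)$ is essentially their graph written in orthonormal coordinates.
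Our contribution is the proof, which uses no result of these papers.
\end{remark}

\begin{lemma}\label{lem:deg}
The graph $\Gamma(k,q)$ has $q^{k-1}/2 - O(q)$ vertices and is regular of degree $q^{k-2}/2$.
\end{lemma}
\begin{proof}
Suppose that $z = (a,b,\dots,b) \in X$ is flat.
Then $(k-1)b = 1+a$, which is non-zero as $a \in H$.
Hence $k-1$ is odd and $b = 1+a$.
So at most $q/2$ of the $q^{k-1}/2$ vectors of $X$ are flat.
Moreover, $z$ is orthogonal to no $x \in X$, since $a + x_1 \in H$ and therefore
\[
 x \cdot z = ax_1 + (1+a)(1+x_1) = 1 + a + x_1 \neq 0.
\]
Thus the neighbours of a vertex $x$ are all the vectors $y \in \FF_q^k$ with
\[
 y_1 \in H, \qquad \one \cdot y = 1, \qquad x \cdot y = 0.
\]
As $x$ is not flat, the vectors $(1,0,\dots,0)$, $\one$ and $x$ are linearly independent.
So each of the $q/2$ values of $y_1$ gives exactly $q^{k-3}$ solutions.
\end{proof}

\begin{theorem}\label{thm:free}
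There is no $K_k$ in $\Gamma(k,q)$.
\end{theorem}
\begin{proof}
Suppose that the rows of a $k \times k$ matrix $M$ form a clique.
By \eqref{eq:unit} we have $MM^T = I$, and hence $M^TM = I$.
Every row sums to $1$, that is, $M\one = \one$.
It follows that
\[
 M^T\one = M^TM\one = \one,
\]
so every column sums to $1$ as well.
But the entries of the first column lie in the subgroup $H$, and $1 \notin H$.
\end{proof}

The eigenvalues are bounded by the usual count of vectors on one and on two hyperplanes, as in \cite{AK,BIP}.
Applying it directly to an eigenvector saves us from interlacing.
In the next lemma $q$ may be any prime power.

\begin{lemma}\label{lem:eig}
Let $\beta$ be a non-degenerate symmetric bilinear form on $\FF_q^k$, and let $V$ be a set of $n$ pairwise non-proportional vectors $x$ with $\beta(x,x) \neq 0$.
Join $x,y \in V$ if $\beta(x,y) = 0$.
If this graph is $d$-regular, then it is an $(n,d,q^{(k-2)/2})$-graph.
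\end{lemma}
\begin{proof}
By regularity, it is enough to consider an eigenvector $f \colon V \to \mathbb{R}$ with $\sum_x f(x) = 0$ and $\sum_x f(x)^2 = 1$.
Let $\theta$ be its eigenvalue, and define
\[
 F(y) = \sum_{x \in V,\ \beta(x,y) = 0} f(x) \qquad \text{for } y \in \FF_q^k.
\]
One vertex is orthogonal to $q^{k-1}$ vectors $y$, and two distinct vertices are both orthogonal to $q^{k-2}$ of them.
Hence
\[
 \sum_{y \in \FF_q^k} F(y)^2 = q^{k-1} \sum_x f(x)^2 + q^{k-2} \sum_{x \neq x'} f(x)f(x') = q^{k-1} - q^{k-2}.
\]
For $x \in V$ and $t \in \FF_q \setminus \{0\}$ we have $F(tx) = \theta f(x)$.
These vectors $tx$ are distinct, and they alone contribute $(q-1)\theta^2$ to the sum on the left.
Therefore $\theta^2 \leq q^{k-2}$.
\end{proof}

Distinct vectors with coordinate sum $1$ are not proportional, so Lemmas \ref{lem:deg} and \ref{lem:eig} give the following.

\begin{theorem}\label{thm:spec}
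For every power $q$ of $2$, the graph $\Gamma(k,q)$ is an $(n,d,\lambda)$-graph with $n = (1+o(1))q^{k-1}/2$, $d = q^{k-2}/2$ and $\lambda = q^{(k-2)/2}$.
In particular, $\lambda = \sqrt{2d}$ and $d/n = \Theta(n^{-1/(k-1)})$. \qed
\end{theorem}

The proof of the result announced in the abstract is now complete.

\medskip

For readers who need a field of odd order, we also treat the graph $\Gamma^\square(k,q)$ of \cite{BIP}.
Let $q$ be odd, let $\xi \in \FF_q$ be a non-square, and put
\[
 D = \mathrm{diag}(\xi,1,\dots,1), \qquad \beta(x,y) = x^TDy, \qquad Q(x) = \beta(x,x).
\]
The vertices of $\Gamma^\square(k,q)$ are the $1$-spaces spanned by vectors on which $Q$ is a non-zero square, and adjacency is orthogonality under $\beta$.
Each vertex contains exactly two \textit{unit vectors} $\pm x$, meaning that $Q(x) = 1$.
The three devices used below (the discriminant, stereographic projection and reflection) are classical, and we claim no novelty for them; compare \cite[Remark 3]{BIP}, and see \cite{LMM} for another treatment of this graph.

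\begin{theorem}\label{thm:odd}
Let $q$ be an odd prime power.
For $k \geq 2$ there is no $K_k$ in $\Gamma^\square(k,q)$.
For $k \geq 3$ it is an $(n,d,\lambda)$-graph with $n = (1+o(1))q^{k-1}/2$, $d = (1+o(1))q^{k-2}/2$ and $\lambda = q^{(k-2)/2}$.
\end{theorem}
\begin{proof}
Unit vectors representing a $k$-clique are the rows of a matrix $M$ with $MDM^T = I$.
Then $\xi \det(M)^2 = 1$, which is impossible for a non-square $\xi$.

Let $N_k$ be the number of unit vectors in $\FF_q^k$, where $k \geq 2$, and let $e = (0,\dots,0,1)$.
A vector $x$ with $x_k \neq 1$ can be written uniquely as $e - tw$ with $t \neq 0$ and $w_k = 1$, and it is a unit vector if and only if $tQ(w) = 2$.
So the unit vectors with $x_k \neq 1$ correspond bijectively to the vectors $w$ with $w_k = 1$ and $Q(w) \neq 0$.
Among the $q^{k-1}$ vectors with last coordinate $1$, the form $Q$ takes each of the values $0$ and $1$ at most $2q^{k-2}$ times, as we see by solving for the first coordinate.
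Thus $|N_k - q^{k-1}| \leq 2q^{k-2}$.

Now let $k \geq 3$ and let $x$ be a unit vector.
Since $Q(x-e) + Q(x+e) = 4 \neq 0$, we may choose the sign of $x$ so that $u = x-e$ has $Q(u) \neq 0$.
The reflection $y \mapsto y - 2\beta(y,u)u/Q(u)$ preserves $\beta$, and it maps $x$ to $e$ because $Q(u) = 2\beta(x,u)$.
Hence every vertex has the same degree as the vertex spanned by $e$, namely $d = N_{k-1}/2$.
As $n = N_k/2$, Lemma \ref{lem:eig} finishes the proof.
\end{proof}

\section{Conclusion}

In both characteristics a $k$-clique is an orthonormal basis, and it is ruled out by an identity that every such basis must satisfy: a linear one for $q$ even, and a determinantal one for $q$ odd.
Neither identity restricts smaller orthonormal sets, and the last $k-1$ standard basis vectors do form a clique in both graphs.
A denser construction therefore needs a further idea.
For $k=4$ one has been found in the split Cayley hexagon \cite{HIV}.
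For $k \geq 5$ we know of no improvement on the exponent $-1/(k-1)$, and it would be interesting to see whether an obstruction as simple as a column sum can provide one.

\end{document}
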